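\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\sym{\operatorname{Sym}}

\begin{document}

\title{The Regularity of Elliott's Isomorphism $\O_2\otimes\O_2\cong\O_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical regularity of an isomorphism between the Cuntz algebra $\O_2$ and its tensor square is determined. An element is called H\"older of exponent $\alpha$ if its distance to the polynomials of degree $k$ in the generating isometries is $O(k^{-\alpha})$. An isomorphism $\O_2\otimes\O_2\to\O_2$ is constructed which, together with its inverse, is H\"older of every exponent $\alpha<1$. More generally, Kirchberg's absorption $A\otimes\O_2\cong\O_2$ is shown to hold at the level of H\"older subalgebras, for every finite tensor product $A$ of Cuntz algebras $\O_n$. Above the exponent $1$, the number of tensor factors becomes an invariant: no unital homomorphism of that regularity can decrease it. In particular, the tensor powers of $\O_2$ induce infinitely many non-isomorphic smooth structures on $\O_2$, all with the same underlying H\"older structure.
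\end{abstract}

\noindent{\bf MSC 2020}: Primary 46L05, 46L40, Secondary 46L35, 16S88

\section{Introduction}

Suppose that we are given several stacks of letters, each accessible only at its top, and that we want to keep their contents on a smaller number of stacks. Every push or pop on an old stack must then be imitated by a rearrangement near the tops of the new ones. This cannot be done with a bounded amount of work per move, \cite{Aa}. We consider a linear version of this {\bf simulation problem}. The stacks may hold superpositions of words, and a move may reach arbitrarily deep, provided that it does so with a small amplitude. How fast can this amplitude decay with the depth?

The question has a simple algebraic form. The pushes on a stack with $n$ letters are isometries $S_1,\ldots,S_n$ which generate the Cuntz algebra $\O_n$, \cite{Cu}. Several stacks give a tensor product $A$ of such algebras. Let $A_k$ be the span of the monomials $S_\mu S_\nu^*$ which involve at most $k$ top letters of each stack, and put
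$$ e_k(x)=\operatorname{dist}(x,A_k),\qquad x\in A. $$
In analogy with trigonometric approximation, we say that $x$ is H\"older of exponent $\alpha$ if $e_k(x)=O(k^{-\alpha})$. A simulation is a unital $*$-homomorphism, and a reversible simulation is an isomorphism.

By Elliott's theorem, \cite{R2}, reversible simulations do exist: $\O_2\otimes\O_2\cong\O_2$. This fact and its extension $A\otimes\O_2\cong\O_2$, \cite{KP}, are the basis of the classification of purely infinite $C^*$-algebras. However, the isomorphism comes from an approximate intertwining, which says nothing about its form. Ara and Corti\~nas showed that it cannot identify the algebras of polynomials, \cite{AC}, and Blackadar concluded from this that an explicit isomorphism is essentially out of reach, \cite{Bl}. There are related obstructions over the integers, \cite{BS}, and on $L^p$-spaces, \cite{GG}. In the positive direction, the results of \cite{EGMM} provide a computable isomorphism, but no rate of approximation. We are thus led to the {\bf regularity problem}: how close to being polynomial can Elliott's isomorphism be?

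We show that the critical exponent is $1$. In Theorem \ref{main}, we construct an isomorphism $\Theta:\O_2\otimes\O_2\to\O_2$ such that
\begin{equation}\label{rate}
e_k(\Theta(s)),\ e_k(\Theta^{-1}(s'))\ \leq\ k^{-1}\exp\big(C(\log k)^{2/3}\big),\qquad k\geq2,
\end{equation}
for all generators $s,s'$. It identifies the algebras of those elements which are H\"older of all exponents $\alpha<1$. The same theorem gives such an identification of $A\otimes\O_2$ with $\O_2$, for any finite tensor product $A$ of Cuntz algebras. On the other hand, Theorem \ref{rigid} says that if a unital homomorphism $\rho$ decreases the number of tensor factors, then $\sum_k e_k(\rho(s))=\infty$ for some generator $s$.

\medskip
Our starting point is the work of Conti, Hong and Szyma\'nski on the Weyl group of $\O_n$, \cite{CHS}. They study which endomorphisms given by finite sums of words are invertible, and they relate this to a rewriting process on words. We ask how far one has to move away from such polynomial maps in order to reach the isomorphisms of classification theory.

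Several ideas are borrowed from elsewhere. The buffers of geometrically growing size in section 4 go back to Hennie and Stearns, \cite{HS}, and the slow interpolation between them is a form of Berg's technique, \cite{Be}. Lemma \ref{qubit} is a quantitative version of the Rokhlin property of the shift, \cite{BKRS}, and Lemma \ref{central} follows R{\o}rdam, \cite{R1,R2}. The passage from isometries to a unitary in Lemma \ref{unique} is a standard absorption argument, compare \cite{KP}. In Proposition \ref{intertwine} we insert a smoothing step, in the manner of Nash, \cite{Na}, into Elliott's intertwining. The main difficulty there is that every step loses regularity. We overcome it by measuring separately the depth of a polynomial and its frequency for the gauge action.

The paper is arranged as follows. Section 2 fixes notation. In section 3, we introduce smoothing operators and prove a Bernstein inequality for approximate intertwiners, Proposition \ref{bernstein}. Section 4 supplies an auxiliary embedding of $\O_2\otimes\O_2$ into $\O_2$ which respects both filtrations. In section 5, we turn embeddings into isomorphisms and prove Theorem \ref{main}. Section 6 contains Theorem \ref{rigid} and its consequence for smooth structures, Corollary \ref{smooth}.

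\section{Notation and preliminaries}

A {\em Cuntz product of rank $d$} is an algebra $A=\O_{n_1}\otimes\cdots\otimes\O_{n_d}$ with $2\leq n_i<\infty$. All homomorphisms are unital $*$-homomorphisms. A {\em word} of $A$ is a $d$-tuple $\mu=(\mu^1,\ldots,\mu^d)$ of finite words on the respective alphabets. Its length $|\mu|$ belongs to $\Nb^d$, and $S_\mu=S_{\mu^1}\otimes\cdots\otimes S_{\mu^d}$. Words are concatenated and vectors are compared coordinatewise. A number $k$ also stands for the vector $(k,\ldots,k)$. The basis vectors of $\Zb^d$ are denoted $\one_i$, and $\|q\|$ is the maximum norm. The {\em generators} of $A$ are the $S_\mu$ with $|\mu|=\one_i$ for some $i$.

The gauge action is given by $\gamma_t(S_\mu)=e^{it\cdot|\mu|}S_\mu$, $t\in\Rb^d$. An element $x$ is {\em homogeneous of degree $q$} if $\gamma_t(x)=e^{it\cdot q}x$. It has {\em bandwidth} at most $g$ if its Fourier components of degrees $\|q\|>g$ vanish. We put
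$$ A_k=\operatorname{span}\{S_\mu S_\nu^*:|\mu|,|\nu|\leq k\}, $$
and denote by $A_{k,g}$ the set of elements of $A_k$ of bandwidth at most $g$. Then $A_{k,g}A_{l,h}\subseteq A_{k+l,g+h}$, and $\F_A^k:=A_{k,0}$ is a matrix algebra. The classical Bernstein inequality gives
\begin{equation}\label{classical}
\|\gamma_t(x)-x\|\leq dg\|t\|\,\|x\|,\qquad x\in A_{k,g}.
\end{equation}
If $x$ is homogeneous, then $e_k(x)$ is attained at a homogeneous element of the same degree. For $\alpha>0$, the set $A^\alpha=\{x\in A:e_k(x)=O(k^{-\alpha})\}$ is a dense $*$-subalgebra. We call $A^H=\bigcap_{\alpha<1}A^\alpha$ the {\em H\"older algebra} and $A^\infty=\bigcap_\alpha A^\alpha$ the {\em smooth algebra} of $A$.

We let $A$ act on the space $H_A$ with orthonormal basis $\delta_{\omega,h}$, where $h\in\Zb^d$ and $\omega$ is a $d$-tuple of infinite words eventually equal to $1$, by
$$ S_\mu\delta_{\omega,h}=\delta_{\mu\omega,h+|\mu|}. $$
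This representation is faithful, since $A$ is simple. The {\em heights} $X=(X_1,\ldots,X_d)$, $X_i\delta_{\omega,h}=h_i\delta_{\omega,h}$, implement the gauge action: $\gamma_t=\Ad(e^{it\cdot X})$. The vectors $\xi_\mu=S_\mu\delta_{11\ldots,0}$ are orthonormal.

The letter $C$ denotes constants which may change from line to line. They depend only on the Cuntz products and on the given homomorphisms between them. A homomorphism $\rho:A\to B$ of Cuntz products is {\em polynomial} if it maps the generators into $\bigcup_k B_k$. We call it {\em local} if:
\begin{description}
\item{(L1)} $\rho(S_\mu)$ is homogeneous, of a degree which depends linearly on $|\mu|$,
\item{(L2)} $\rho(\F_A^k)\subseteq\F_B^{Ck}$ for all $k$, and
\item{(L3)} $e_k(\rho(s))\leq C/k$ for all $k\geq1$ and all generators $s$.
\end{description}
Clearly, the identity map is local, and $\rho\otimes\id$ is local whenever $\rho$ is.

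For $\O_2$ we write $\F^k$ instead of $\F_{\O_2}^k$. We identify the core of $\O_2$ with $\bigotimes_{i\geq1}M_2$, and denote by $\F(I)$ the subalgebra supported on a set $I$ of sites. The canonical shift $\varphi(x)=\sum_i S_ixS_i^*$ acts on the core as the tensor shift. Each unitary $u\in\O_2$ defines an endomorphism $\lambda_u$ by $\lambda_u(S_i)=uS_i$. On $\F^k$ it coincides with $\Ad(u_k)$, where $u_k=u\varphi(u)\cdots\varphi^{k-1}(u)$.

\section{The Bernstein inequality}

Let $A$ be a Cuntz product of rank $d$, and let $K,L\geq1$ be integers. The {\em $(K,L)$-window} is the function $f$ on $\Zb^d$ with $\|f\|_2=1$ which is a positive multiple of $\prod_i\max\{0,L-|p_i-K-L|\}$. It is supported in $[K,K+2L]^d$, and
\begin{equation}\label{window}
\|f(\,\cdot\pm\one_i)-f\|_2\leq C/L.
\end{equation}
We define an isometry $V_f:H_A\to H_A\otimes H_A$ and two maps on $A$ by
$$ V_f=\sum_\mu f(|\mu|)\,\xi_\mu\otimes S_\mu^*,\qquad J(x)=V_f^*(x\otimes1)V_f,\qquad \partial x=(x\otimes1)V_f-V_fx. $$
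Thus $J(x)=\sum f(|\mu|)f(|\nu|)\langle x\xi_\nu,\xi_\mu\rangle S_\mu S_\nu^*$. The map $J$ is a contraction into $A_{K+2L}$. It commutes with the gauge action, and so it does not increase the bandwidth.

\begin{lemma}\label{smoothing}
The map $J$ multiplies each homogeneous element of $A_K$ by a scalar, and $\|\partial x\|\leq Cg\|x\|/L$ for $x\in A_{K,g}$. In particular, $\partial$ vanishes on $\F_A^K$.
\end{lemma}
{\em Proof.}
Let $x=S_\alpha S_\beta^*$ with $|\alpha|,|\beta|\leq K$, and let $q=|\alpha|-|\beta|$. Since $f$ is supported on $\{p\geq K\}$, both $(x\otimes1)V_f$ and $V_{f(\cdot-q)}x$ are equal to $\sum_\mu f(|\beta\mu|)\xi_{\alpha\mu}\otimes S_{\beta\mu}^*$. Hence $J(x)=\langle f(\cdot-q),f\rangle x$.

For $x\in A_{K,g}$ with homogeneous components $x_q$ we obtain
$$ \partial x=\sum_\mu\xi_\mu\otimes S_\mu^*y_{|\mu|},\qquad y_p=\sum_q\big(f(p-q)-f(p)\big)x_q. $$
By Parseval's identity,
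$$ (\partial x)^*\partial x=\sum_p y_p^*y_p=\int_{[-\pi,\pi]^d}|\hat f(t)|^2\,|\gamma_t(x)-x|^2\,\frac{dt}{(2\pi)^d}. $$
Now we apply (\ref{classical}) and note that $\int|\hat f(t)|^2\|t\|^2dt\leq C/L^2$, by (\ref{window}).
\hfill$\Box$

\medskip
Let $\sigma,\rho$ be two representations of $A$, and let $T$ be an operator from the space of $\sigma$ to that of $\rho$. We put $\Delta(x)=\rho(x)T-T\sigma(x)$. The {\em defect} of $T$ is the maximum of $\|\Delta(s)\|$ and $\|\Delta(s^*)\|$ over all generators $s$. We say that $T$ is a {\em $(K,\varepsilon)$-intertwiner from $\sigma$ to $\rho$} if its defect is at most $\varepsilon$ and $\Delta$ vanishes on $\F_A^K$.

\begin{proposition}\label{bernstein}
The following hold, with a constant depending only on $A$.
\begin{enumerate}
\item If $T$ has defect at most $\varepsilon$, then $\|\Delta(x)\|\leq CK\varepsilon\|x\|$ for $x\in A_K$.
\item If $T$ is a $(K,\varepsilon)$-intertwiner, then $\|\Delta(x)\|\leq Cg\varepsilon\|x\|$ for $x\in A_{K,g}$.
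\end{enumerate}
\end{proposition}
{\em Proof.}
We may assume that $1\leq g\leq K$ are integers, with $g=K$ in part 1. Take the $(K,L)$-window with $L=C_0g$. By Lemma \ref{smoothing}, for a suitable $C_0$ the map $J$ preserves $A_{K,g}$ and is within $1/2$ of the identity there. Thus $x=J(z)$ with $\|z\|\leq2\|x\|$. Putting $V^\rho=\sum f(|\mu|)\xi_\mu\otimes\rho(S_\mu)^*$, we get $\rho(x)=(V^\rho)^*(z\otimes1)V^\rho$, and likewise for $\sigma$.

The maps $\Phi^p(Z)=\sum_{|\mu|=p}\rho(S_\mu)Z\sigma(S_\mu)^*$, $p\in\Nb^d$, form a semigroup of contractions, and $\|\Phi^p(T)-T\|\leq C\|p\|\varepsilon$. We claim that there is an operator $Z$ such that
$$ \|\Phi^p(Z)-T\|\leq Cg\varepsilon\qquad\text{for all }p\in[K,K+2L]^d. $$
In part 1 we take $Z=T$. In part 2 we take $Z=\rho(S_\nu)^*T\sigma(S_\nu)$ with $|\nu|=K$. Then $\Phi^K(Z)=T$, because $\Delta$ vanishes on $\F_A^K$, and so $\Phi^p(Z)=\Phi^{p-K}(T)$. This proves the claim. It follows that
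$$ V^\rho T-(1\otimes Z)V^\sigma=\sum_\mu f(|\mu|)\,\xi_\mu\otimes\rho(S_\mu)^*\big(T-\Phi^{|\mu|}(Z)\big) $$
has norm at most $Cg\varepsilon$. By symmetry, so does $T(V^\sigma)^*-(V^\rho)^*(1\otimes Z)$. Hence both $\rho(x)T$ and $T\sigma(x)$ are within $Cg\varepsilon\|z\|$ of $(V^\rho)^*(z\otimes Z)V^\sigma$.
\hfill$\Box$

\medskip
From now on, $V_k$, $J_k$ and $\partial_k$ refer to the $(k,k)$-window. The seminorm
$$ \|x\|_{(k)}=\max\{\|\partial_kx\|,\|\partial_k(x^*)\|\}\leq2\|x\| $$
satisfies the Leibniz inequality. Directly from the definitions,
\begin{equation}\label{approx}
e_{3k}(x)\leq\|J_k(x)-x\|\leq\|x\|_{(k)},
\end{equation}
\begin{equation}\label{module}
\|J_k(wx)-J_k(w)x\|,\ \|J_k(xw)-xJ_k(w)\|\ \leq\ \|w\|\,\|x\|_{(k)}.
\end{equation}
For $x\in A_K$ we also put
$$ N_K(x)=\inf\Big\{\sum_i g_i\|x_i\|\ :\ x=\sum_i x_i,\ x_i\in A_{K,g_i},\ 1\leq g_i\leq K\Big\}. $$
Thus $\|\Delta(x)\|\leq C\varepsilon N_K(x)$ for every $(K,\varepsilon)$-intertwiner.

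\begin{corollary}\label{localest}
Let $\rho:A\to B$ be local and let $x\in A_K$. Then $\|\rho(x)\|_{(k)}\leq CK\|x\|/k$ for all $k$, and $\|\rho(x)\|_{(k)}\leq CN_K(x)/k$ for $k\geq CK$. A composition of local homomorphisms is local.
\end{corollary}
{\em Proof.}
By (L1), (L3) and Lemma \ref{smoothing}, the isometry $V_k$ has defect at most $C/k$ with respect to $\rho$ and $\rho(\cdot)\otimes1$. By (L2), it is a $(K,C/k)$-intertwiner when $k\geq CK$. So Proposition \ref{bernstein} gives both estimates. For a composition $\rho\sigma$, only (L3) needs checking. We approximate $\sigma(s)$ within $C/K$ by a homogeneous $x\in A_K$. Then $N_K(x)\leq C$, and $e_{CK}(\rho(x))\leq C/K$ by (\ref{approx}).
\hfill$\Box$

\begin{corollary}\label{holder}
If a homomorphism $\rho:A\to B$ maps the generators into $B^H$, then $\rho(A^H)\subseteq B^H$.
\end{corollary}
{\em Proof.}
Fix $0<\alpha<1$. Each $y\in B^H$ is a sum of elements $y_j\in B_{2^j}$ with $\|y_j\|=O(2^{-\alpha j})$. Lemma \ref{smoothing} gives
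$$ \|y\|_{(k)}=O\Big(\sum_j\min\{1,2^j/k\}2^{-\alpha j}\Big)=O(k^{-\alpha}). $$
Hence $V_k$ has defect $O(k^{-\alpha})$ with respect to $\rho$ and $\rho(\cdot)\otimes1$. Decomposing $x\in A^H$ in the same way and using Proposition \ref{bernstein}, we get
$$ e_{3k}(\rho(x))=O\Big(\sum_j\min\{1,2^jk^{-\alpha}\}2^{-\alpha j}\Big)=O(k^{-\alpha^2}). $$
Since $\alpha<1$ is arbitrary, $\rho(x)\in B^H$.
\hfill$\Box$

\section{The local embedding}

In this section, we construct a local homomorphism $\O_2\otimes\O_2\to\O_2$. The construction has two ingredients. The first is a pair of clocks inside $\O_2$, which record the heights of the two simulated stacks. The second is a way of laying out these stacks on one stack, which varies slowly with the heights.

\begin{lemma}\label{qubit}
Let $I$ be an interval of $\ell\geq4$ sites, and let $|\omega|=1$. There exist a unitary $u\in\F(I)$ with $\|u-1\|\leq C/\ell$ and a unital copy of $M_2$ in $\F(I)$ whose matrix unit $E=e_{12}$ satisfies $\varphi(E)\in\F(I)$ and $u\varphi(E)u^*=\omega E$.
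\end{lemma}
{\em Proof.}
Let $c_i$, $i\geq1$, be the Jordan--Wigner annihilation operators, and put $a(h)=\sum_i h(i)c_i^*$. Even polynomials in the $c_i,c_i^*$ with $i\in I$ belong to $\F(I)$, and $\varphi$ acts on them by $c_i\mapsto c_{i+1}$.

Put $\omega_1=\omega$ and $\omega_2=1$. For $r=1,2$, a modulated tent function gives a unit vector $h_r$ such that $h_r$ and $h_r'=h_r(\cdot-1)$ are supported in the $r$-th half of $I$, and $\|h_r'-\omega_rh_r\|\leq C/\ell$. There is a self-adjoint matrix $R$ on $\ell^2(I)$, of rank at most $4$ and norm at most $C/\ell$, with $e^{iR}h_r'=\omega_rh_r$. The unitary $u=\exp(i\sum R_{jk}c_j^*c_k)$ satisfies $ua(h)u^*=a(e^{iR}h)$, and $\|u-1\|$ is bounded by the trace norm of $R$. Finally, $E=a(h_1)(a(h_2)+a(h_2)^*)$ is even, $E^2=0$ and $E^*E+EE^*=1$.
\hfill$\Box$

\medskip\noindent
{\bf The clocks.} For $l\geq1$, we apply Lemma \ref{qubit} with $\omega=1$ to both halves of the interval $[8\cdot2^l,12\cdot2^l)$. This gives mutually commuting copies $M_{r,l}$ of $M_2$, $r=1,2$. Let $u$ be the product of all the corresponding unitaries. It converges in norm, and $e_k(u)\leq C/k$. Since $\Ad(u)\circ\varphi$ fixes each $M_{r,l}$ pointwise, $\lambda_u(\O_2)$ commutes with all $M_{r,l}$. Furthermore,
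\begin{equation}\label{corelocal}
\lambda_u(\F^k)\subseteq\F^{Ck}.
\end{equation}
Indeed, let $k\leq4\cdot2^l$ and write $u=u'u''$, with $u'$ supported on $[1,12\cdot2^l)$ and $u''$ on $[16\cdot2^l,\infty)$. Then $u_k=u_k'u_k''$, where $u_k'\in\F^{16\cdot2^l}$ and $u_k''$ commutes with $\F^k$.

For $r=1,2$, we let $\bigotimes_l M_{r,l}$ act on $L^2(\Rb/\Zb)$ through the binary digits. Multiplication by $e^{2\pi ix}$ is the norm convergent product $w_r=\bigotimes_l\operatorname{diag}(1,e^{2\pi i/2^l})$. Viewed in $\O_2$, it satisfies $e_k(w_r)\leq C/k$. The operator $z_{r,l}:h\mapsto h(\cdot+2^{-l})$ belongs to $M_{r,1}\otimes\cdots\otimes M_{r,l}$. We have $z_{r,l+1}^2=z_{r,l}$ and $w_r^*z_{r,l}w_r=e^{2\pi i/2^l}z_{r,l}$. For $p\in(\Zb/2^l)^2$, let $E_{l,p}\in\F^{16\cdot2^l}$ be the spectral projection on which $z_{r,l}=e^{2\pi ip_r/2^l}$ for $r=1,2$. If $Y:\Zb^2\to\O_2$ is $2^l$-periodic in both variables, we put
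$$ \widehat Y=\sum_{p\in(\Zb/2^l)^2}\lambda_u(Y(p))E_{l,p}. $$
This does not depend on the choice of $l$, and it extends to a homomorphism on the uniform limits of such functions. Writing $w^q=w_1^{q_1}w_2^{q_2}$, we have
\begin{equation}\label{covariance}
w^{-q}\,\widehat Y\,w^q=\widehat{Y(\cdot+q)}.
\end{equation}

\medskip\noindent
{\bf The cuts.} Let $D=\{(x,y):|y|\leq\frac35,\ |x-\frac y2|\leq\frac35\}$. A {\em cut of level $j\geq1$} is a point $c\in16^j\Zb^2$, together with the label $j$. We say that it is {\em active} at the points of
$$ D(c)=c+16^j\big((3,3)+D\big). $$
We need three elementary facts.
\begin{description}
\item{(a)} If a cut $c$ of level $j$ is active at $p$, then $2\cdot16^j\leq p-c\leq4\cdot16^j$.
\item{(b)} For all $p$ and $j$, some cut of level $j$ is active at every $p'$ with $\|p'-p\|\leq16^j/15$. Indeed, the integer translates of $\frac56D$ cover the plane.
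\item{(c)} The cuts active at $p$ form a chain $c_1>c_2>\cdots$ in the coordinatewise order, with non-decreasing levels. For different levels this follows from (a). For equal levels it holds since the only non-zero integer points of $D-D$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$.
\end{description}

A {\em layout of shape $q\in\Nb^2$} is a unitary $U\in\F^{q_1+q_2}$. For a word $\mu$ of $\O_2\otimes\O_2$ with $|\mu|=q$, we write $U[\mu]=US_{\mu^1}S_{\mu^2}\in\O_2$. Layouts $U,U'$ of shapes $q,q'$ have a product of shape $q+q'$, determined by
$$ (U*U')[\mu\nu]=U[\mu]\,U'[\nu]. $$
Explicitly, $U*U'=U\varphi^{q_1+q_2}(U')\chi$, where $\chi$ is the permutation of sites which takes $\mu^1\nu^1\mu^2\nu^2$ to $\mu^1\mu^2\nu^1\nu^2$. This product is associative.

\begin{lemma}\label{layouts}
For all cuts $c>c'$ of levels $j$ and $j'\in\{j,j+1\}$, and all $p\in D(c)\cap D(c')$, one can choose layouts $U_p(c,c')$ of shape $c-c'$ so that:
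\begin{enumerate}
\item $U_p(c,c')=U_p(c,c'')*U_p(c'',c')$ whenever $c>c''>c'$ and $c''$ is active at $p$,
\item $\|U_p(c,c')-U_{p'}(c,c')\|\leq C16^{-j}\|p-p'\|$, and
\item $U_{p+m}(c+m,c'+m)=U_p(c,c')$ for $m\in16^{j'}\Zb^2$.
\end{enumerate}
\end{lemma}
{\em Proof.}
Let $G_b$ be the commutator subgroup of the unitary group of $\Cb[\sym_b]$. It is a product of special unitary groups, and hence it is compact, connected and simply connected. It contains all even permutations.

We divide the sites of a layout of shape $c-c'$ into $b$ blocks of length $16^j/2$. Permutations of the blocks give a representation of $\Cb[\sym_b]$, and $U_p(c,c')$ will be the image of an element of $G_b$. The permutation $\chi$ interchanges two segments with even numbers of blocks, so it is even. Therefore $*$ lifts to associative maps $G_b\times G_{b'}\to G_{b+b'}$. These are compatible with the homomorphisms $G_b\to G_{16b}$ which come from subdividing the blocks of level $j+1$.

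It suffices to construct Lipschitz maps $D(c)\cap D(c')\to G_b$ for $j=1$, and to transport them to the higher levels by scaling. Up to the translations in part 3, there are only finitely many pairs with $D(c)\cap D(c')\neq\emptyset$. So we treat one pair from each orbit, and part 2 will follow. We deal first with the pairs with $j'=1$, and then with those with $j'=2$. In both cases we use induction on the sum of the coordinates of $c-c'$.

For a given pair, part 1 prescribes the map on finitely many convex polygons $D(c)\cap D(c')\cap D(c'')$, in terms of maps constructed earlier. The prescriptions agree on the overlaps, by (c), associativity and the inductive hypothesis. Triangulate the convex set $D(c)\cap D(c')$ so that these polygons are subcomplexes. Since $G_b$ is a connected and simply connected compact Lie group, the map extends over the remaining vertices, edges and triangles, and the extension can be taken Lipschitz on each of them. By convexity it is then Lipschitz.
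\hfill$\Box$

\begin{proposition}\label{embedding}
For every $d\geq1$ there exists a local homomorphism $\O_2^{\otimes d}\to\O_2$.
\end{proposition}
{\em Proof.}
By Corollary \ref{localest}, it is enough to treat $d=2$. Let $p\in\Zb^2$, and let $c_1>c_2>\cdots$ be the cuts active at $p$. We define a layout of shape $p-c_i$ by
$$ R_p^{c_i}=1*U_p(c_1,c_2)*\cdots*U_p(c_{i-1},c_i), $$
where $1$ has shape $p-c_1$. For a word $\alpha$ and a cut $c$ active at both $p$ and $p'=p+|\alpha|$, we put
$$ Y_\alpha^c(p)=\sum_{|\mu|=p-c}R_{p'}^c[\alpha\mu]\,R_p^c[\mu]^*. $$
Let $c>c'$ be two such cuts, of levels $j$ and $j'\leq j+1$. Part 1 of Lemma \ref{layouts} gives
$$ Y_\alpha^{c'}(p)-Y_\alpha^c(p)=\sum_{|\mu|=p-c}R_{p'}^c[\alpha\mu]\,\big(U_{p'}(c,c')U_p(c,c')^*-1\big)\,R_p^c[\mu]^*, $$
and this has norm at most $C\|p'-p\|16^{-j}$. Hence $Y_\alpha^c(p)$ converges to a limit $Y_\alpha(p)$ as the level $j$ of $c$ tends to infinity, and the error is at most $C\|p'-p\|16^{-j}$. By (b) and part 3 of the lemma, for large $j$ we can choose $c=c(p)$ of level $j$ so that $p\mapsto Y_\alpha^{c(p)}(p)$ is $16^j$-periodic. For a generator, this is possible for all $j\geq1$. Thus $\widehat{Y_\alpha}$ is defined.

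The relations
$$ Y_\alpha(p+|\beta|)Y_\beta(p)=Y_{\alpha\beta}(p),\qquad Y_\alpha(p)^*Y_\alpha(p)=1,\qquad \sum_{|\alpha|=q}Y_\alpha(p)Y_\alpha(p)^*=1 $$
hold for each cut active at all the points involved, and so they hold in the limit. By (\ref{covariance}), the elements
$$ \rho(S_\alpha)=w^{|\alpha|}\,\widehat{Y_\alpha} $$
yield two commuting Cuntz pairs. If $b$ commutes with a Cuntz pair $a_1,a_2$, then $b=\sum a_iba_i^*$, and so $b$ commutes with the $a_i^*$ as well. Hence $\rho$ extends to a homomorphism $\O_2\otimes\O_2\to\O_2$. It maps the generators to elements of degree $1$, which gives (L1).

Let $|\alpha|=|\beta|=k$ and $p'=p+k$. Then
$$ Y_\alpha(p)Y_\beta(p)^*=\sum_{|\mu|=p-c}R_{p'}^c[\alpha\mu]\,R_{p'}^c[\beta\mu]^* $$
for any cut $c\leq p$ active at $p'$, since the right hand side does not depend on such a $c$. By (a), we may take $c$ of a level $j$ with $16^j\leq Ck$. So $Y_\alpha Y_\beta^*$ is a $16^j$-periodic function with values in $\F^{Ck}$. Now (\ref{corelocal}) and (\ref{covariance}) give (L2).

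Finally, let $S_\alpha$ be a generator. Then $Y_\alpha$ is within $C16^{-j}$ of the function $ZS_1$, where $Z(p)=Y_\alpha^{c(p)}(p)S_1^*$ is $16^j$-periodic with values in the unit ball of $\F^{C16^j}$. Thus $\rho(S_\alpha)$ is within $C16^{-j}$ of $w^{|\alpha|}\widehat Z\,uS_1$, and $\widehat Z\in\F^{C16^j}$ by (\ref{corelocal}). Since $e_k(u)$ and $e_k(w_r)$ are at most $C/k$, we obtain (L3).
\hfill$\Box$

\section{The isomorphism}

In this section, we show that local homomorphisms in both directions can be corrected to an isomorphism with almost no loss of regularity. We begin with a quantitative uniqueness theorem.

\begin{lemma}\label{central}
For each $L\geq2$ there is a Cuntz pair $r_1,r_2\in(\O_2)_{CL\log^2L}$, homogeneous of degree $1$, which commutes with $\F^L$ and commutes with the $S_j$ and $S_j^*$ up to $C/L$.
\end{lemma}
{\em Proof.}
Let $N=2^m$ with $L\leq N<2L$. We apply Lemma \ref{qubit} to $m$ consecutive intervals of length $4mN$ placed right after the site $2N+1$, with $\omega=e^{2\pi i/2^j}$, $j=1,\ldots,m$. The product $v$ of the resulting unitaries satisfies $\|v-1\|\leq C/N$. On the resulting copy of $M_N$, the map $\Ad(v)\circ\varphi$ is implemented by a unitary which has every $N$-th root of unity as a simple eigenvalue. So there are projections $p_s\in M_N$, $s\in\Zb/N$, with sum $1$ and with $v\varphi(p_s)v^*=p_{s+1}$.

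Let $F\in\F^2$ be the flip, so that $\varphi(S_i)=FS_i$. Put $F_0=1$ and $F_{s+1}=\varphi(F_s)F$. Choose unitaries $g_0=F_N,\,g_1,\ldots,\,g_N=1$ in $\F^{N+1}$ with $\|g_s-g_{s+1}\|\leq\pi/N$, and let
$$ w=\sum_{s=0}^{N-1}p_s\,\varphi^s(g_s)F_s. $$
Since $v$ and the $p_s$ commute with $\F^{2N+1}$, the element $w$ is unitary and
$$ v\varphi(w)v^*F=\sum_{s=0}^{N-1}p_{s+1}\,\varphi^{s+1}(g_s)F_{s+1}. $$
This is within $\pi/N$ of $w$. Hence $\|\varphi(wS_i)-wS_i\|\leq C/L$. We put $r_i=\varphi^L(wS_i)$ and use the identities $\varphi(x)S_j=S_jx$ and $S_j^*\varphi(x)=xS_j^*$.
\hfill$\Box$

\begin{lemma}\label{unique}
Let $A$ be a Cuntz product with a factor $\O_2$, and let $\sigma$ be a local endomorphism of $A$. For each $L\geq2$ there is a unitary $(L,C/L)$-intertwiner $y\in A$ from $\sigma$ to $\id$, of bandwidth at most $CL$, such that
$$ \|y\|_{(k)}\leq CL\log^2L/k\qquad\text{for all }k. $$
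If $\sigma$ is polynomial instead, then there is a unitary $(L,C/L)$-intertwiner in $A_{CL\log^2L}$.
\end{lemma}
{\em Proof.}
Let $f$ be the $(L,L)$-window. Let $\tau$ be the word each of whose coordinates consists of the letter $1$ followed by $2L+1$ letters $2$. The isometries
$$ t_p=\sum_{|\mu|=p}S_\mu S_\tau\,\sigma(S_\mu)^* $$
satisfy $t_p^*t_{p'}=0$ for $0<\|p-p'\|\leq2L+1$, because no coordinate of $\tau$ overlaps itself. For a generator $s$ of length $\one_i$ we have
$$ st_p=t_{p+\one_i}\sigma(s),\qquad s^*t_{p+\one_i}=t_p\sigma(s^*). $$
Also, $xt_p=t_p\sigma(x)$ for $x\in\F_A^L$ and $p\geq L$. So by (\ref{window}), the isometry $t=\sum_p f(p)t_p$ is an $(L,C/L)$-intertwiner from $\sigma$ to $\id$. Interchanging the roles of $\sigma$ and $\id$, we get an isometry $t'$ in the opposite direction.

Take $r_1,r_2$ from Lemma \ref{central}, in the factor $\O_2$ of $A$, and put
$$ \begin{aligned}
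a_1&=1-tt^*+t\sigma(r_1)t^*, &\qquad a_2&=t\sigma(r_2),\\
b_1&=1-t't'^*+t'r_1t'^*, &\qquad b_2&=t'r_2.
\end{aligned} $$
Both $(a_1,a_2)$ and $(b_1,b_2)$ are Cuntz pairs. Hence $y=a_2b_1^*+a_1b_2^*$ is unitary. It is built from boundedly many $(L,C/L)$-intertwiners by composition, sum and adjoint, and so it is one itself, from $\sigma$ to $\id$. The claims about the bandwidth and about the polynomial case are clear from the formulas.

It remains to estimate $\|y\|_{(k)}$. Corollary \ref{localest} takes care of $r_i$, $S_\tau$ and their images under $\sigma$. For $t$ and $t'$, we apply $\partial_k$ entrywise to matrices over $A$. The row $R_p=(\sigma(S_\mu))_{|\mu|=p}$ is a product of $p_1+\cdots+p_d$ amplifications of the rows $R_{\one_i}$. By the Leibniz rule, $\partial_kR_p$ and $\partial_k(R_p^*)$ have norm at most $C\|p\|/k$. Since $\|f\|_2=1$, the long row $R^\sigma=(f(p)R_p)_p$ is a contraction, and $\partial_kR^\sigma$ and $\partial_k(R^{\sigma*})$ have norm at most $CL/k$. The same holds with $\id$ in place of $\sigma$. As $t=R^{\id}(1\otimes S_\tau)R^{\sigma*}$, we get $\|t\|_{(k)}\leq CL/k$, and likewise for $t'$.
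\hfill$\Box$

\begin{proposition}\label{intertwine}
Let $A$ and $B$ be Cuntz products, each with a factor $\O_2$. Suppose that there are homomorphisms $A\to B$ and $B\to A$ which are either both local or both polynomial. Then there is an isomorphism $\Theta:A\to B$ satisfying (\ref{rate}).
\end{proposition}
{\em Proof.}
We treat the local case first. Let $A^{(n)}$ denote $A$ for odd $n$ and $B$ for even $n$, and let $\rho_n:A^{(n)}\to A^{(n+1)}$ be the given homomorphism. For a large integer $M$, divisible by $4$, we put
$$ L_n=M^{n^3},\qquad \Lambda_n=M^{3n^2}. $$
Note that
\begin{equation}\label{scales}
L_n\Lambda_n=M^{-3n-1}L_{n+1}.
\end{equation}
All constants below are independent of $n$ and $M$. We write $a\lesssim b$ if $a\leq C(\log L_{n+1})^Cb$. For large $M$, this implies $a\leq M^nb$ for every $n\geq1$.

We construct unitaries $W_n\in A^{(n+1)}$ such that the maps $\theta_n=\Ad(W_n)\circ\rho_n$ have the following properties. Here $s$ runs over the generators of the relevant algebra.
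\begin{description}
\item{(i$_n$)} $W_n$ is within $1/L_n$ of an element $W_n'\in A^{(n+1)}_{L_n}$.
\item{(ii$_n$)} $\theta_n(s)$ is within $C_1/L_n$ of an element $x_{n,s}\in A^{(n+1)}_{L_n}$ with $N_{L_n}(x_{n,s})\leq\Lambda_n$.
\item{(iii$_n$)} $\|\theta_n\theta_{n-1}(s)-s\|\leq C_2/L_{n-1}$, if $n\geq2$.
\item{(iv$_n$)} $\|\theta_n(s)-\theta_{n-2}(s)\|\leq C_3/L_{n-2}$, if $n\geq3$.
\end{description}
The constant $C_1$ will come from (L3) alone. Then $C_2$ will depend on $C_1$, and $C_3$ on both. We start with $W_1=W_1'=1$ and with homogeneous approximations $x_{1,s}$ of $\rho_1(s)$. Suppose that $W_1,\ldots,W_n$ have been found.

\medskip\noindent
{\bf The choice of $W_{n+1}$.} Let $y$ be given by Lemma \ref{unique} for $\sigma=\rho_{n+1}\rho_n$ and $L=L_n$. Put
$$ w=y\,\rho_{n+1}(W_n)^*,\qquad w'=y\,\rho_{n+1}(W_n')^*,\qquad k=L_n\Lambda_n,\qquad v=J_k(w'). $$
Part 2 of Proposition \ref{bernstein} gives
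\begin{equation}\label{wint}
\|w\,\rho_{n+1}(\theta_n(b))-bw\|\leq CN_{L_n}(b)/L_n,\qquad b\in A^{(n)}_{L_n}.
\end{equation}
By Lemma \ref{unique} and Corollary \ref{localest}, we have $\|w'\|_{(k)}\lesssim L_n/k=1/\Lambda_n$. So (\ref{approx}) shows that $\|v-w\|\leq1/10$ when $M$ is large. Since $J_k$ does not increase the bandwidth,
\begin{equation}\label{vdegree}
v\in A^{(n)}_{3k,g}\qquad\text{with }g\lesssim L_n.
\end{equation}
We define $W_{n+1}=v(v^*v)^{-1/2}$.

We claim that for all $a,b\in A^{(n)}$ of norm at most $2$,
\begin{equation}\label{transfer}
\|W_{n+1}a-bW_{n+1}\|\leq C\eta,\qquad \eta=\|wa-bw\|+\|a\|_{(k)}+\|b\|_{(k)}+1/L_n.
\end{equation}
Indeed, $\|wa^*-b^*w\|=\|wa-bw\|$, since $w$ is unitary. By (\ref{module}), both $va-bv$ and $va^*-b^*v$ have norm at most $C\eta$. Hence so does $[v^*v,a]$. As $\|1-v^*v\|\leq1/4$, the binomial series gives the same bound for $[(v^*v)^{-1/2},a]$, and the claim follows.

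\medskip\noindent
{\bf Property (iii$_{n+1}$).} Take $a=\rho_{n+1}(x_{n,s})$ and $b=s$. By (\ref{wint}) and (ii$_n$), we have $\|wa-bw\|\leq C/L_n$. Corollary \ref{localest} gives $\|a\|_{(k)}\leq C\Lambda_n/k=C/L_n$ and $\|b\|_{(k)}\leq C/k$. Thus (\ref{transfer}) shows that $\theta_{n+1}(x_{n,s})$ is within $C/L_n$ of $s$. Hence so is $\theta_{n+1}\theta_n(s)$.

\medskip\noindent
{\bf Property (iv$_{n+1}$).} Let $n\geq2$, and take $a=\rho_{n+1}(s)$ and $b=x_{n-1,s}$. By (ii$_{n-1}$) and (iii$_n$), the element $\theta_n(b)$ is within $C/L_{n-1}$ of $s$. By (\ref{scales}), we have $\Lambda_{n-1}/L_n\leq1/L_{n-1}$. So (\ref{wint}) gives $\|wa-bw\|\leq C/L_{n-1}$. Moreover, $\|a\|_{(k)}\leq C/k$ and $\|b\|_{(k)}\leq C\Lambda_{n-1}/k$. Now (\ref{transfer}) shows that $\theta_{n+1}(s)$ is within $C/L_{n-1}$ of $x_{n-1,s}$, and hence of $\theta_{n-1}(s)$.

\medskip\noindent
{\bf Properties (i$_{n+1}$) and (ii$_{n+1}$).} We cut off the binomial series for $(v^*v)^{-1/2}$ after $O(\log L_{n+1})$ terms. This gives an element $W_{n+1}'$ within $1/L_{n+1}$ of $W_{n+1}$. By (\ref{vdegree}) and (\ref{scales}), it belongs to $A^{(n)}_{L_{n+1}/4,\,g'}$ with $g'\lesssim L_n$. Let $z_s\in A^{(n)}_{L_{n+1}/2}$ be a homogeneous element within $C/L_{n+1}$ of $\rho_{n+1}(s)$, and put
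$$ x_{n+1,s}=W_{n+1}'\,z_s\,W_{n+1}'^{\,*}. $$
This is within $C_1/L_{n+1}$ of $\theta_{n+1}(s)$, and it belongs to $A^{(n)}_{L_{n+1},G}$ for some $G$ with $L_n\leq G\lesssim L_n$. The element $x_{n-1,s}$ belongs to the same space, where we put $x_{0,s}=0$. By (iv$_{n+1}$), or trivially if $n=1$, the two elements differ by at most $C/L_{n-1}$. Therefore
$$ N_{L_{n+1}}(x_{n+1,s})\leq\Lambda_{n-1}+CG/L_{n-1}\leq M^{3(n-1)^2}+M^{3n^2-2n+1}\leq\Lambda_{n+1}. $$
This completes the induction.

\medskip\noindent
{\bf The limit.} By (iv), the odd and the even $\theta_n$ converge pointwise to homomorphisms $\Theta:A\to B$ and $\Theta':B\to A$. By (iii), these are inverse to each other. For odd $n$ we have $\|\Theta(s)-x_{n,s}\|\leq C/L_n$. So if $L_n\leq k<L_{n+2}$, then
$$ e_k(\Theta(s))\leq C/L_n\leq Ck^{-1}M^{(n+2)^3-n^3}. $$
With $M$ now fixed, $n^3\log M\leq\log k$ gives (\ref{rate}) for $\Theta$. The same argument applies to $\Theta'$.

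\medskip
In the polynomial case, we repeat this proof with every space $A_{K,g}$ replaced by $A_{\min\{K,g\}}$, also in the definition of $N_K$, and with $z_s=\rho_{n+1}(s)$ and $x_{1,s}=\rho_1(s)$. Then (\ref{wint}) follows from part 1 of Proposition \ref{bernstein}. Since $\rho_n$ maps $A^{(n)}_g$ into $A^{(n+1)}_{Cg}$, the required bounds on $\|\cdot\|_{(k)}$ follow from Lemma \ref{smoothing}. Finally, $w'\in A^{(n)}_g$ with $g\lesssim L_n$, and $J_k$ preserves this space by Lemma \ref{smoothing}. This gives (\ref{vdegree}), and nothing else changes.
\hfill$\Box$

\medskip
We can now prove our main result.

\begin{theorem}\label{main}
For every $d\geq1$ there exists an isomorphism $\Theta:\O_2^{\otimes d}\to\O_2$ satisfying (\ref{rate}). For every Cuntz product $A$ there exists an isomorphism $A\otimes\O_2\to\O_2$ which maps $(A\otimes\O_2)^H$ onto $\O_2^H$.
\end{theorem}
{\em Proof.}
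The map $x\mapsto x\otimes1$ from $\O_2$ to $\O_2^{\otimes d}$ is local. So the first claim follows from Propositions \ref{embedding} and \ref{intertwine}.

For each $m\geq1$, the $m$ isometries $S_1,S_2S_1,\ldots,S_2^{m-2}S_1,S_2^{m-1}$ of $\O_2$ have ranges adding up to $1$. They give polynomial homomorphisms $\O_n\to\O_2$, and hence a polynomial homomorphism $A\otimes\O_2\to\O_2^{\otimes d}$, where $d$ is the rank of $A\otimes\O_2$.

In the opposite direction, consider the projection $e=\sum_{i<n}S_iS_i^*$ of $\O_n$. Splitting one summand into $n$ pieces, we write $e$ as the sum of the range projections of $2(n-1)$ words $\nu_{r,i}$, where $r=1,2$ and $i<n$. Then $b_r=\sum_{i<n}S_{\nu_{r,i}}S_i^*$ is a Cuntz pair in $e\O_ne$. Let $c_1,\ldots,c_{n-1}\in\O_2$ be the isometries above. The polynomial isometry $\sum_{i<n}S_i\otimes c_i^*$ has range $e\otimes1$. Conjugating by it, we turn the commuting pairs $b_r\otimes1$ and $e\otimes S_j$ into a polynomial homomorphism $\O_2\otimes\O_2\to\O_n\otimes\O_2$. Applying this to one factor at a time, we get a polynomial homomorphism $\O_2^{\otimes d}\to A\otimes\O_2$.

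By Proposition \ref{intertwine}, there is an isomorphism $A\otimes\O_2\to\O_2^{\otimes d}$ satisfying (\ref{rate}). By Corollary \ref{holder}, both this map and $\Theta$ identify the H\"older algebras.
\hfill$\Box$

\medskip
The Weyl group of $\O_n$ is realized by polynomial automorphisms, \cite{CHS}. These preserve the H\"older algebras, and so we obtain the following.

\begin{corollary}\label{weyl}
The group of those automorphisms of $\O_2$ which preserve $\O_2^H$ contains every finite direct product of Weyl groups of Cuntz algebras $\O_n$.
\end{corollary}

\section{The smooth structures}

In this section, we show that the exponent $1$ in Theorem \ref{main} cannot be improved, for any two different ranks. The idea is that a regular homomorphism makes the heights of the new stacks depend linearly on the heights of the old ones, in suitable states. If the rank drops, this linear map has a kernel. Moving along the kernel, we write many letters while touching only a few sites.

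The first lemma is a version of the usual averaging principle. We use multi-index notation for powers of commuting operators.

\begin{lemma}\label{average}
For $t\in\Rb^d$, let $Z_1(t),\ldots,Z_N(t)$ be commuting isometries. Suppose that $Z_r(t)=Z_r+Z_r'(t)+o(\|t\|)$ in norm, with $Z_r'$ linear. Let $P$ be the projection onto the common fixed vectors of $Z_1,\ldots,Z_N$. Then for each $t$, the operators $G_r(t)=PZ_r'(t)P$ are skew-adjoint and commute. For $\zeta=P\zeta$ and $p\in[0,1]^N$,
$$ \lim_{m\to\infty}Z(t/m)^{\lfloor mp\rfloor}\zeta=\exp\Big(\sum_r p_rG_r(t)\Big)\zeta. $$
\end{lemma}
{\em Proof.}
Let $P_r$ be the projection onto the fixed vectors of $Z_r$. By the mean ergodic theorem, it commutes with all $Z_s$, and its kernel is the closure of the range of $1-Z_r$. Differentiating the commutation relations, we get
$$ (1-Z_s)Z_r'(t)\zeta=(1-Z_r)Z_s'(t)\zeta. $$
Applying $P_r$, we see that $P_rZ_r'(t)\zeta$ is fixed by every $Z_s$. So it is equal to $G_r(t)\zeta$.

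Put $T=Z_r(t/m)$, $\zeta(s)=\exp(sG_r(t))\zeta$ and $\eta(s)=(1-P_r)Z_r'(t)\zeta(s)$. For $j\leq m$ we have
$$ T^j\zeta-\zeta(j/m)=\frac1m\sum_{i<j}T^{j-1-i}\eta(i/m)+o(1). $$
We approximate $\eta$ uniformly on $[0,1]$ by a step function with values of the form $(1-Z_r)\eta'=(1-T)\eta'+O(1/m)$. For such a function, the sum telescopes on each step. Hence the right hand side tends to $0$. This proves the formula for one index $r$, and the general case follows by composition. The limits are isometric and commute, which gives the claims about $G_r(t)$.
\hfill$\Box$

\medskip
Now let $\rho:A\to B$ be a homomorphism of Cuntz products of ranks $N$ and $d$. We assume that
\begin{equation}\label{summable}
\sum_k e_k(\rho(s))<\infty\qquad\text{for all generators }s.
\end{equation}
Then $e_k(\rho(s))=o(1/k)$ and $\sum_j2^je_{2^j}(\rho(s))<\infty$. So by (\ref{classical}), the map $t\mapsto\gamma_t(\rho(s))$ is continuously differentiable in norm.

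Let $\H$ be the tensor product of $H_B$ and the $\ell^2$-space over the words of $A$. The algebra $B$, the heights $X$ and the unitaries $M_t=e^{it\cdot X}$ act on the first factor. On the second factor, let $\ell_\mu$ be the isometry which prefixes a word by $\mu$. We define commuting isometries
$$ U_r=n_r^{-1/2}\sum_{|\alpha|=\one_r}\rho(S_\alpha)\otimes\ell_\alpha,\qquad r=1,\ldots,N. $$
For $\xi\in\H$ and an operator $T$ on $H_B$,
\begin{equation}\label{mean}
\|TU^p\xi\|^2\ \text{ is the mean of }\ \|T\rho(S_\mu)\xi\|^2\ \text{ over }|\mu|=p.
\end{equation}

\begin{lemma}\label{drift}
There exist a linear map $v:\Rb^N\to\Rb^d$, a sequence of integers $m\to\infty$ and unit vectors $\xi=\xi(m)\in\H$ such that
$$ \|U^pM_{t/m}\xi-e^{-it\cdot v(p)/m}M_{t/m}U^p\xi\|\longrightarrow0, $$
uniformly for integer points $p\in[0,m]^N$ and for $t$ in bounded sets.
\end{lemma}
{\em Proof.}
Put $U_r(t)=M_t^*U_rM_t$. For an integer $m$ and a unit vector $\xi$, consider the kernel
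$$ \kappa(t,t',p)=\langle U(t/m)^{\lfloor mp\rfloor}\xi,\ U(t'/m)^{\lfloor mp\rfloor}\xi\rangle,\qquad t,t'\in\Rb^d,\ p\in[0,1]^N. $$
These kernels are uniformly Lipschitz in $t$ and $t'$. Changing $p$ to $p'$ changes $\kappa$ by at most $C\|t-t'\|(\|p-p'\|+1/m)$. Let $\K$ be the set of their pointwise cluster points as $m\to\infty$, with $\xi$ varying freely. It is closed, and each of its elements is a locally uniform limit of a sequence of kernels. Replacing $\xi$ by $M_{t_0/m}\xi$, we see that $\K$ is invariant under translation of $(t,t')$ by $(t_0,t_0)$.

By a {\em system} we mean bounded self-adjoint operators $h_1(t),\ldots,h_N(t)$ on a non-zero Hilbert space, linear in $t$ and commuting for each $t$, such that
$$ \langle e^{ip\cdot h(t)}\zeta,\ e^{ip\cdot h(t')}\zeta\rangle\in\K\qquad\text{for all unit vectors }\zeta. $$
It suffices to find a system of scalars. Indeed, we then define $v$ by $p\cdot h(t)=-t\cdot v(p)$ and take $t'=0$.

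First we find some system. If $\eta$ is the tensor product of a unit vector with the empty word, then the $U^p\eta$ are orthonormal. Their normalized sums over large cubes are almost fixed by all $U_r$. So the $U_r$ have a non-zero common fixed vector in an ultrapower of $\H$. Lemma \ref{average}, applied there to $U_r(t)$, produces a system.

Now let $h$ be a system, and let $1\leq j\leq d$. An ultrapower of a system is a system. So we may assume that the commuting operators $h_r(\one_j)$ have joint eigenvalues $\lambda_r$, with eigenprojection $P\neq0$. For a small $\tau>0$, this $P$ is the projection onto the common fixed vectors of the $Z_r(0)$, where
$$ Z_r(t)=\exp\big(ih_r(\tau\one_j+t)-i\tau\lambda_r\big). $$
Here $PZ_r'(t)P=iPh_r(t)P$. Up to a scalar independent of $t$, the operator $Z(t/m)^{\lfloor mp\rfloor}$ equals $\exp(ip'\cdot h(m\tau\one_j+t))$ with $p'=\lfloor mp\rfloor/m$. By Lemma \ref{average} and the above properties of $\K$, the operators $Ph_r(t)P$ form a system on the range of $P$. In this system the operators at $t=\one_j$ are scalars, and those which were scalars before remain so. Doing this for $j=1,\ldots,d$ in turn, we obtain a system of scalars.
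\hfill$\Box$

\begin{theorem}\label{rigid}
Let $\rho:A\to B$ be a homomorphism of Cuntz products which satisfies (\ref{summable}). Then the rank of $A$ is at most the rank of $B$.
\end{theorem}
{\em Proof.}
Suppose that $N>d$, and take $v$, $m$ and $\xi$ from Lemma \ref{drift}. The kernel of $v$ contains a vector $z$ with $\|z\|=1/3$. After reordering the factors and changing the sign, we may assume that $z_1=1/3$. Choose a lattice path $p_0,\ldots,p_l$ in $[0,m]^N$, with steps $\pm\one_r$ and $l\leq Nm$, which follows the segment from $m/2$ to $m/2+mz$ at a bounded distance. Then $v(p_i)=v(p_0)+O(1)$. We fix a small $\varepsilon>0$.

\medskip\noindent
{\bf Localization of the heights.} Let $g\neq0$ be a smooth function on $\Rb^d$ supported in $\|y\|\leq\varepsilon/2$. By Lemma \ref{drift} and Plancherel's theorem,
$$ \int_{\Rb^d}\big\|U^pg(X/m-y)\xi-g(X/m-y-v(p)/m)U^p\xi\big\|^2dy\longrightarrow0, $$
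uniformly in $p$. On the other hand, $\int\|g(X/m-y)\xi\|^2dy=\|g\|_2^2$. Given $y$, let $\Xi$ be the normalization of $g(X/m-y)\xi$. Let $h$ be an integer point nearest to $my+v(p_0)$, and let $E$ be the spectral projection of $\|X-h\|\leq\varepsilon m$. Comparing the two integrals, we can choose $y=y(m)$ so that
$$ \frac1m\sum_{i=0}^l\|(1-E)U^{p_i}\Xi\|^2+\|(1-E)U^{p_l}\Xi\|^2\longrightarrow0. $$
Let $\omega$ be a uniformly random word of $A$ of length $m$, let $\omega_i$ be its final segment of length $p_i$, and put $\Xi_i=\rho(S_{\omega_i})\Xi$. By (\ref{mean}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{leak}
\frac1m\sum_{i=0}^l\|(1-E)\Xi_i\|+\|(1-E)\Xi_l\|\longrightarrow0\qquad\text{in probability.}
\end{equation}
Moreover, $\Xi_{i+1}=b_i\Xi_i$, where each $b_i$ is of the form $\rho(s)$ or $\rho(s)^*$ for a generator $s$.

\medskip\noindent
{\bf The deep sites.} Put $h_0=h-\lceil4\varepsilon m\rceil$, and let $\H_0$ be the subspace where $X=h_0$. The subspace where $X\geq h_0$ is the orthogonal sum of the spaces $S_\nu\H_0$ over all words $\nu$ of $B$. For a unitary $Y$ on $\H_0$, define $\tilde YS_\nu\eta=S_\nu Y\eta$, and let $\tilde Y$ be zero on the orthogonal complement. Let $\chi:\Rb^d\to[0,1]$ be smooth, equal to $1$ on $[-2,2]^d$ and supported in $[-3,3]^d$. We put
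$$ Q=\chi\big((X-h)/\varepsilon m\big),\qquad Z=\tilde YQ=Q\tilde Y. $$

For $x\in B_{\varepsilon m}$ we have $x\tilde YQ=\tilde YxQ$ and $[x,Q]E=0$. Each $b_i$ is within $o(1/m)$ of such an $x$. Also, $\|[b_i,Q]\|\leq C/\varepsilon m$, by Fourier inversion and the Lipschitz continuity of $\gamma_t(b_i)$. Consequently,
$$ \|[b_i,Z]\Xi_i\|\leq\frac{C}{\varepsilon m}\|(1-E)\Xi_i\|+o(1/m), $$
uniformly in $i$ and $Y$. Let $b=b_{l-1}\cdots b_0$. The sum of these terms over $i$ bounds $\|bZ\Xi_0-Z\Xi_l\|$. Furthermore, $Z^*Z\Xi_l=Q^2\Xi_l$ is within $\|(1-E)\Xi_l\|$ of $\Xi_l$. So by (\ref{leak}), with probability tending to $1$,
\begin{equation}\label{deep}
\|\tilde Y^*QbQ\tilde Y\,\Xi_0-\Xi_l\|\leq1/2\qquad\text{for all }Y.
\end{equation}

\medskip\noindent
{\bf The dimension count.} The operator $QbQ$ is supported on $\W\otimes\H_0$, where $\W$ is spanned by the words of $B$ of length at most $8\varepsilon m$. We have $\dim\W\leq e^{C\varepsilon m}$. Average the operators $\tilde Y^*QbQ\tilde Y$ over an amenable group of unitaries which acts irreducibly on $\H_0$, such as the finitely supported signed permutations of a basis. The result belongs to $B(\W)\otimes1$. Thus (\ref{deep}) implies that $\Xi_l$ is within $1/2$ of the subspace $(B(\W)\otimes1)\Xi_0$, whose dimension is at most $e^{2C\varepsilon m}$.

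The first coordinate of $\omega_l$ has $m/3+O(1)$ more letters than that of $\omega_0$. We fix all the other letters of $\omega$, in such a way that (\ref{deep}) holds for at least half of the choices of these additional letters. The vector $\Xi_0$ is then fixed, while the different choices give orthonormal vectors $\Xi_l$. At least half of them have a projection of squared norm at least $3/4$ onto our subspace. Hence
$$ \tfrac38\cdot2^{m/3+O(1)}\leq e^{2C\varepsilon m}. $$
Since $C$ does not depend on $\varepsilon$, this is false for small $\varepsilon$ and large $m$.
\hfill$\Box$

\begin{corollary}\label{smooth}
For $1<\alpha\leq\infty$, the $*$-algebras $(\O_2^{\otimes d})^\alpha$, $d=1,2,\ldots$, are pairwise non-isomorphic, while the $*$-algebras $(\O_2^{\otimes d})^H$ are all isomorphic. In particular, $\O_2^H$ contains copies of the infinitely many non-isomorphic smooth algebras $(\O_2^{\otimes d})^\infty$, each of them dense in $\O_2$.
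\end{corollary}
{\em Proof.}
A unital $*$-homomorphism $A^\alpha\to B^\alpha$ sends the generators to commuting Cuntz families in $B^\alpha$. For $\alpha>1$, these define a homomorphism $A\to B$ satisfying (\ref{summable}). Now we apply Theorems \ref{rigid} and \ref{main}.
\hfill$\Box$

\begin{remark}
\rm Theorem \ref{rigid} applies to polynomial homomorphisms. So for the complex Leavitt algebra $L_2$, a unital $*$-homomorphism $L_2^{\otimes N}\to L_2^{\otimes d}$ exists only if $N\leq d$. For isomorphisms, the endpoint $\alpha=1$ remains open. The map $\Theta$ of Theorem \ref{main} satisfies $e_k(\Theta(s))=O(1/k)$ along the sequence $k=L_{2n+1}$, but we do not know if some isomorphism satisfies this bound for all $k$.
\end{remark}

\end{document}
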